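\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Higher epsilon multiplicities]{Every nonnegative real number is a higher epsilon multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nonnegative real number is the limit of the normalized lengths of a local cohomology module of the powers of a prime ideal in a complete normal local ring containing $\C$. Only countably many such limits occur in local rings of algebraic varieties.
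\end{abstract}

\maketitle

\section{Introduction}

Suppose that $I$ is an ideal in a Noetherian local ring $(R,m_R)$ of dimension $d$, and that $H^i_{m_R}(R/I^n)$ has finite length for large $n$. The $i$-th epsilon multiplicity of $I$ is
$$
\epsilon^i(I)=\limsup_{n\rightarrow\infty}\frac{\ell_R(H^i_{m_R}(R/I^n))}{n^d/d!}.
$$
For $i=0$ this is the epsilon multiplicity $\epsilon(I)$ of Ulrich and Validashti \cite{UV}. In an analytically unramified ring, $\epsilon(I)$ is a limit by Corollary 6.3 \cite{C2}, and Cutkosky and Landsittel \cite{CL} express it as a limit of normalized Amao multiplicities. These results are extended by Landsittel \cite{L}, and to all Noetherian local rings by Cutkosky \cite{C3}. The case $i>0$ is studied by Dao and Monta\~no \cite{DM}, who prove finiteness of $\epsilon^i(I)$ for many homogeneous ideals, and show that it is a rational limit for certain monomial ideals.

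Unlike the Hilbert--Samuel and Amao multiplicities, these invariants need not be integers. Cutkosky, H\`a, Srinivasan and Theodorescu \cite{CHST} give an ideal for which $\epsilon(I)$ is irrational. For the parallel notion of the volume of a line bundle, K\"uronya, Lozovanu and Maclean \cite{KLM} find a transcendental example, and prove that the set of all volumes is countable. In this paper we determine which real numbers are higher epsilon multiplicities.

\begin{theorem}\label{TheoremA}
Let $\lambda\ge 0$ be a real number. There exist a complete normal local domain $R$ of dimension $d=13$, with coefficient field $\C$, and a height one prime ideal $I$ of $R$, such that $H^8_{m_R}(R/I^n)$ has finite length for all $n\ge 1$ and
$$
\lim_{n\rightarrow\infty}\frac{\ell_R(H^8_{m_R}(R/I^n))}{n^d/d!}=\lambda.
$$
\end{theorem}

For symbolic powers this happens already in the first local cohomology module which can be nonzero.

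\begin{theorem}\label{TheoremB}
Let $\lambda\ge 0$ be a real number. There exist a complete normal local domain $R$ of dimension $d=10$, with coefficient field $\C$, and a height one prime ideal $I$ of $R$, such that $H^1_{m_R}(R/I^{(n)})$ has finite length for all $n\ge 1$ and
$$
\lim_{n\rightarrow\infty}\frac{\ell_R(H^1_{m_R}(R/I^{(n)}))}{n^d/d!}=\lambda.
$$
\end{theorem}

In particular, these limits need not be periods, or even computable numbers. We also find that their study cannot be reduced to local rings of algebraic varieties.

\begin{corollary}\label{CorC}
For all but countably many $\lambda$, the number $\epsilon^8(I)=\lambda$ of Theorem \ref{TheoremA} is not equal to $\epsilon^i(I')$ for any $i$ and any ideal $I'$ in a local ring essentially of finite type over a field.
\end{corollary}

Our method does not reach $i=0$, and we do not know if $\epsilon(I)$ itself takes uncountably many values. The rings which we construct for $\lambda>0$ are singular, and we do not know if $R$ can be taken to be regular.

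Theorems \ref{TheoremA} and \ref{TheoremB} and the corollary are proven in Section \ref{SecR}. The rings are section rings built from a smooth family of rational surfaces over $\C[[t]]$. The closed fiber contains three $(-2)$-curves, and the family can be flopped along them in any order. Each sequence $w$ of flops has a width $N_w$, which is a positive integer. In Sections \ref{SecC} and \ref{SecF} we compute the torsion in the cohomology of line bundles on the family in terms of these widths. It follows that our limits have the form $\sum_wc_wN_w$, where the positive weights $c_w$ do not depend on the family.

The difficulty is that the infinitely many widths are all determined by finitely many power series, so that they cannot be chosen independently. Theorem \ref{MainTech} of Section \ref{SecM} shows that $\sum_w c_wN_w$ can nevertheless be prescribed. The point is that suitable commutators of flops act on the deformation space by automorphisms which are arbitrarily close to the identity.

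Several ingredients are classical. Flops of $(-2)$-curves are the elementary modifications of Burns and Rapoport \cite{BR}, and the width is due to Reid \cite{Re}. The action of reflection groups on configurations of points goes back to Coble; see \cite{DO}. The use of the round ample cone of an abelian surface comes from Cutkosky \cite{C1} and \cite{CHST}. Iterated commutators are a familiar source of maps close to the identity, as in Ghys \cite{Gh}.

\section{Reflections and cones}\label{SecC}

Let $Q=\PP^1\times\PP^1$ over $\C$, with affine coordinates $x,y$. Fix distinct nonzero complex numbers $a_1,a_2,a_3$, and put $(\mu_1,\mu_2,\mu_3)=(1,-1,1)$. Let $Y$ be the blow up of $Q$ at the three groups of four points
\begin{equation}\label{points}
y=a_ix,\qquad a_i^2x^4=-\mu_i\qquad (i=1,2,3).
\end{equation}
Let $h$ be the pullback of the class of bidegree $(1,1)$, let $C_i$ be the strict transform of the curve $y=a_ix$, and let $K$ be the canonical class of $Y$. Then
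$$
h^2=h\cdot C_i=2,\quad C_i^2=-2,\quad C_i\cdot C_j=2\ (i\ne j),\quad K=h-\eta_0,
$$
where $\eta_0=C_1+C_2+C_3$. The reflections $s_i(\xi)=\xi+(\xi\cdot C_i)C_i$ fix $K$. Let $W$ be the group which they generate.

Let $e_1,e_2$ be a basis of $\Z^2$ and $e_3=-e_1-e_2$. As in Selling's reduction theory (see \cite{Co}), we identify $\theta=\sum b_iC_i$, for $b_i\in\R$, with the quadratic form on $\R^2$ such that $\theta(e_i)=b_i$. Four times its determinant is
$$
\Delta(\theta)=(\theta\cdot\theta)/2=2(b_1b_2+b_1b_3+b_2b_3)-b_1^2-b_2^2-b_3^2.
$$
The reflection $s_1$ replaces $b_1$ with $2b_2+2b_3-b_1=\theta(e_2-e_3)$, and similarly for $s_2$ and $s_3$. Thus $W$ acts on forms by changes of basis of $\Z^2$.

A {\it word} is a nonempty sequence $w=(i_1,\ldots,i_k)$ of elements of $\{1,2,3\}$ in which consecutive terms are distinct. Put
$$
\beta_w=s_{i_1}\cdots s_{i_{k-1}}(C_{i_k}),\qquad m_w(\xi)=\max\{0,-\xi\cdot\beta_w\}.
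$$
For $w\neq(i)$, let $i*w$ be obtained from $w$ by deleting its first term if this term is $i$, and by placing $i$ in front of $w$ otherwise. Then $w\mapsto i*w$ is an involution of the set of words other than $(i)$, and $\beta_{i*w}=s_i(\beta_w)$.

The action of $W$ on $\bigoplus\R C_i$ is the geometric representation of the Coxeter group $\Z/2*\Z/2*\Z/2$, and the intersection form on this space is nondegenerate. Let $\mathcal D$ be the cone in this space defined by $\theta\cdot C_i\ge0$ for all $i$. By Sections 5.4 and 5.13 \cite{Hu}, each $\beta_w$ is a nonnegative combination of the $C_i$, the interiors of the chambers $\gamma\mathcal D$ for $\gamma\in W$ are pairwise disjoint, and $\theta\cdot\beta_w$ has a constant nonzero sign on each of these interiors.

Let $\cN$ be the set of classes $rK+\theta$ such that $r\in\N$, $\theta\in\bigoplus \Z C_i$, and $\theta$ is positive definite with $\theta(e)>r$ for all $0\ne e\in\Z^2$. This set is stable under $W$.

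\begin{lemma}\label{Red}
Suppose that $\xi\in\cN$.
\begin{enumerate}
\item $\xi\cdot h>0$, and $\xi\cdot E\ge1$ for each exceptional curve $E$ of $Y\rightarrow Q$.
\item If $\xi\cdot C_i\ge 0$ for all $i$, then $\xi$ is nef and big, and $m_w(\xi)=0$ for all $w$.
\item If $\xi\cdot C_i=-m<0$, then $s_i\xi\cdot h=\xi\cdot h-2m$, $m_{(i)}(s_i\xi)=0$, and $m_{i*w}(\xi)=m_w(s_i\xi)$ for $w\ne(i)$.
\item Some $W$-translate of $\xi$ satisfies the assumption of (2), and $\sum_wm_w(\xi)\le (\xi\cdot h)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\xi=rK+\sum b_iC_i=rh+\sum(b_i-r)C_i$. We have $b_i-r\ge1$, which gives (1). Since $h$ is nef and $\eta_0$ is big, this expression also gives (2). Statement (3) follows from the definitions, and (4) follows from (2) and (3) by induction on $\xi\cdot h$.
\end{proof}

We write points of $\R^4$ as $v=(r,\eta)$, with $r\in\R$ and $\eta\in\bigoplus\R C_i$. Define
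$$
\cC=\{(r,\eta)\mid r>0\mbox{ and $\eta$ is positive definite}\}
$$
and
$$
\xi(v)=rh+\eta=rK+(\eta+r\eta_0).
$$
Since $\eta_0(e)\ge1$ for $0\ne e\in \Z^2$,
\begin{equation}\label{inN}
\xi(v)\in\cN\mbox{ and }\xi(v)-K\in\cN\quad\mbox{for all }v\in\cC\cap\Z^4.
\end{equation}
Write $m_w(v)$ for $m_w(\xi(v))=m_w(\xi(v)-K)$.

\begin{proposition}\label{Sum}
Let $g(r,\eta)=\Delta(\eta)^aq(r)$, where $a\in\N$ and $q$ is a polynomial of degree $b$ with positive leading coefficient. Put $d=2a+b+7$. Let $\Omega$ be the intersection of $\cC$ with a compact convex polytope containing $0$ in its interior. There exist real numbers $c_w>0$, with $\sum_w c_w<\infty$, which have the following property.

Suppose that $N_w\in\N$ satisfy $\sum_wc_wN_w<\infty$, and that $\Gamma_n$, for $n\ge1$, are cosets of a subgroup of finite index $\kappa$ in $\Z^4$. Then
$$
\lim_{n\rightarrow\infty}\frac1{n^d}\sum_{v\in\Gamma_n\cap n\Omega}g(v)\sum_wN_w\binom{m_w(v)+1}{3}=\frac1\kappa\sum_wc_wN_w.
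$$
\end{proposition}

\begin{proof}
Let $F_w(v)=\Delta(\eta)^ar^bm_w(v)^3$, which is homogeneous of degree $d-4$. Put $c_w=\frac{q_0}{6}\int_\Omega F_w$, where $q_0$ is the leading coefficient of $q$.

If $w=(i_1,\ldots,i_k)$, then $\eta=s_{i_1}\cdots s_{i_k}(\eta_0)$ is positive definite and $\eta\cdot\beta_w=-2$. Thus $F_w(r,\eta)>0$ for small $r>0$, and so $c_w>0$. The inequality of Lemma \ref{Red} (4) extends to $\xi(v)$ for all $v\in\cC$, by homogeneity and by continuity of its finite partial sums. Hence $\sum_w F_w$ is bounded on $\Omega$, and $\sum_w c_w<\infty$.

For a fixed $w$, convergence of Riemann sums gives
$$
\lim_{n\rightarrow\infty}\frac1{n^d}\sum_{v\in\Gamma_n\cap n\Omega}g(v)\binom{m_w(v)+1}3=\frac{c_w}{\kappa}.
$$
By dominated convergence, it suffices to find a constant $c$, independent of $w$ and $n$, such that
\begin{equation}\label{dom}
\sum_{v\in\Z^4\cap n\Omega}F_w(v)\le c\,n^d\int_\Omega F_w.
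\end{equation}

For $\{i,j,k\}=\{1,2,3\}$, let $f_k=C_i+C_j$. These three classes span $\mathcal D$. As forms, they are the squares of three linear forms with sum zero, so that $f_k\le2f_i+2f_j$.

Let $v=(r,\eta)\in\Z^4\cap n\Omega$ and $\theta=\eta+r\eta_0$. By Lemma \ref{Red} (4), we can choose $\gamma\in W$ with $\gamma^{-1}\theta\in\mathcal D$. Then $\gamma^{-1}\theta=\sum p_kf_k$ with $p_k\in\frac12\N$, and at least two of the $p_k$ are nonzero since $\theta$ is positive definite. Thus $\frac16\sum f_k\le\gamma^{-1}\theta$ as forms. Let $U(v)$ be the set of points
$$
\Big(r-r',\ \eta+r'\eta_0+\gamma\sum p_k'f_k\Big),\qquad 0<r'<\tfrac12,\quad 0<p'_k<\tfrac16.
$$
At such a point, the form $\theta$ is replaced with $\gamma\sum(p_k+p_k')f_k$, which is in the interior of $\gamma\mathcal D$. A point of $U(v)$ therefore determines $\gamma$, the $p_k$ and $r$, and so the sets $U(v)$ are pairwise disjoint. They all have the same volume, since $\det\gamma=\pm1$. Since $0\le\gamma\sum p_k'f_k\le\theta$, they are contained in $c'n\Omega$ for a constant $c'$ which depends only on $\Omega$.

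Finally, $F_w\ge2^{-b}F_w(v)$ on $U(v)$. Indeed, $r-r'\ge r/2$, and $\Delta$ increases when a positive definite form is added to $\eta$. If $m_w(v)>0$, then $\beta_w$ is negative on the interior of $\gamma\mathcal D$, so that $m_w$ also increases. We obtain (\ref{dom}) by integrating $F_w$ over the union of the $U(v)$.
\end{proof}

\section{Families of surfaces and lengths}\label{SecF}

Let $T$ be a complete Noetherian local $\C$-algebra with residue field $\C$. A {\it deformation} of $Y$ over $T$ is a smooth projective $T$-scheme $\cY$, together with an identification of its closed fiber with $Y$. Since $H^1(Y,\cO_Y)=H^2(Y,\cO_Y)=0$, we have $\Pic\cY=\Pic Y$. We write $H^j(\cY,\xi)$ for the cohomology of the line bundle with class $\xi$.

We use the standard fact that deformations of the blow up of a smooth rational surface $S$ at a point are exactly the blow ups of deformations of $S$ along sections through the point, and that the deformation of $S$ and the section are uniquely determined (\cite{Ko}, \cite{Ho}, together with Grothendieck's existence theorem). Since $Q$ is rigid, every deformation of $Y$ can be presented as the blow up of $Q_T$ along twelve sections through the points (\ref{points}). A presentation over a quotient of $T$ lifts to a presentation over $T$, since ${\rm Aut}(Q)$ is smooth.

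We now construct the flop of $\cY$ along $C_i$. Fix, once and for all, an exceptional curve $E$ over a point of the $i$-th group, so that $E\cdot C_i=1$. Contracting $E$, and then the image of $C_i$, gives
$$
\rho:\cY\longrightarrow\cY_1\longrightarrow\cS.
$$
Here $\cY_1$ is the blow up of $\cS$ along a section $P_1$, and $\cY$ is the blow up of $\cY_1$ along a section $\tilde P_2$. Let $P_2$ be the image of $\tilde P_2$ in $\cS$. Let $\cE_1$ and $\cE_2$ be the total transforms on $\cY$ of the two exceptional divisors. Their classes are $C_i+E$ and $E$.

We can choose \'etale coordinates $u_1,u_2$ on $\cS$ over $T$ such that, with $u_3=u_2/u_1$, the ideals of these sections are
$$
I_{P_1}=(u_1,u_2),\qquad I_{\tilde P_2}=(u_1-\zeta,u_3),\qquad I_{P_2}=(u_1-\zeta,u_2)
$$
for some $\zeta\in m_T$. The ideal $J=(u_2,u_1(u_1-\zeta))=\rho_*\cO(-\cE_1-\cE_2)$ does not depend on the coordinates, and $\tilde P_2$ is the lift of $P_2$ defined by the rank one quotient $I_{P_1}/J$ of $I_{P_1}$. The {\it flop} $\cY^i$ is obtained by interchanging $P_1$ and $P_2$. That is, we blow up $P_2$, and then the lift of $P_1$ defined by $I_{P_2}/J$.

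Over $T/(\zeta)$ we have $\cY^i=\cY$, so $\cY^i$ is again a deformation of $Y$. The construction commutes with base change, and $(\cY^i)^i=\cY$. Restriction of $\cO(\cE_1)$ to $\cE_2$ shows that
\begin{equation}\label{width}
H^1(\cY,C_i)\cong T/(\zeta)\cong H^1(\cY^i,C_i).
\end{equation}

From now on, let $V=\C[[t]]$. For a deformation $\cY$ over $V$ and a word $w=(i_1,\ldots,i_k)$, define the {\it width}
$$
N_w(\cY)=\ell_V\big(H^1(\cY',C_{i_k})\big)\in\Z_{>0}\cup\{\infty\},
$$
where $\cY'$ is obtained from $\cY$ by flopping along $C_{i_1},\ldots,C_{i_{k-1}}$, in this order. We have $N_{i*w}(\cY)=N_w(\cY^i)$ for $w\ne(i)$.

\begin{theorem}\label{Length}
Suppose that $\cY$ is a deformation of $Y$ over $V$, all of whose widths are finite, and that $\xi\in\cN$. Then $H^2(\cY,K+\xi)=0$ and
\begin{equation}\label{formula}
\ell_V\big(H^1(\cY,K+\xi)\big)=\sum_wN_w(\cY)\binom{m_w(\xi)+1}{3}.
\end{equation}
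Further, $H^1(\cY,-\xi)=0$, and the length of the torsion submodule of $H^2(\cY,-\xi)$ is also given by (\ref{formula}).
\end{theorem}

\begin{proof}
The sum is finite by Lemma \ref{Red} (4). We prove the first two statements, for all $\cY$ at once, by induction on $\xi\cdot h$. If $\xi\cdot C_i\ge0$ for all $i$, then they follow from Lemma \ref{Red} (2) and Kawamata--Viehweg vanishing on $Y$.

Suppose that $\xi\cdot C_i=-m<0$. Let $\rho:\cY\rightarrow\cS$ and $\rho':\cY^i\rightarrow\cS$ be the morphisms constructed above. Write the line bundle of class $K+\xi$ as
$$
L=(\rho^*M)(-n_1\cE_1-n_2\cE_2).
$$
Then $n_2-n_1=m$, and $n_1=s_i\xi\cdot E-1\ge0$ by Lemma \ref{Red} (1). Let $L'$ be the line bundle on $\cY^i$ formed from $M$ with the same multiplicities, $n_1$ at $P_1$ and $n_2$ at $P_2$. Its class is $K+s_i\xi$.

After trivializing $M$ near $P_1$ and $P_2$, we have an exact sequence
$$
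0\rightarrow\rho_*L\rightarrow I_{P_1}^{n_1}\rightarrow
\bigoplus_{k=0}^{n_2-1}u_3^k\,\frac{V[u_1]}{(u_1-\zeta)^{n_2-k}}\rightarrow R^1\rho_*L\rightarrow0,
$$
where the middle map is division by $u_1^{n_1}$ followed by reduction modulo $I_{\tilde P_2}^{n_2}$. Its image is spanned by the monomials $u_1^ju_3^k$ with $j\ge\max\{0,k-n_1\}$. Thus
$$
R^1\rho_*L\cong\bigoplus_{n_1<k<n_2}V[u_1]/\big((u_1-\zeta)^{n_2-k},u_1^{k-n_1}\big)
$$
as a $V$-module. Taking resultants, we find that its length is
$$
\ord(\zeta)\sum_{n_1<k<n_2}(n_2-k)(k-n_1)=N_{(i)}(\cY)\binom{m+1}3.
$$
The same calculation, with $n_1$ and $n_2$ interchanged, shows that $R^1\rho'_*L'=0$.

Since $\zeta\ne0$, the sections $P_1$ and $P_2$ are distinct on the generic fiber. The direct sum in the exact sequence is free over $V$, as is $\cO_{\cS}/I_{P_1}^{n_1}$. So $\rho_*L$ consists of the sections of $M$ which, on the generic fiber, vanish to orders at least $n_1$ at $P_1$ and $n_2$ at $P_2$. The same holds for $\rho'_*L'$. Hence $H^j(\cS,\rho_*L)=H^j(\cY^i,L')$ for all $j$, and this vanishes for $j=2$ by induction. The Leray spectral sequence now gives $H^2(\cY,L)=0$ and an exact sequence
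$$
0\rightarrow H^1(\cY^i,K+s_i\xi)\rightarrow H^1(\cY,K+\xi)\rightarrow H^0(\cS,R^1\rho_*L)\rightarrow0.
$$
Formula (\ref{formula}) follows from induction and Lemma \ref{Red} (3).

Finally, since $H^1(\cY,K+\xi)$ has finite length and $H^2(\cY,K+\xi)=0$, Grothendieck duality over $V$ shows that $H^1(\cY,-\xi)=0$, and that the torsion submodule of $H^2(\cY,-\xi)$ is ${\rm Ext}^1_V(H^1(\cY,K+\xi),V)$.
\end{proof}

\section{The main technical theorem}\label{SecM}

This section is devoted to the proof of the following theorem.

\begin{theorem}\label{MainTech}
Suppose that $c_w>0$ are real numbers, indexed by the words, such that $\sum_wc_w<\infty$. Then for every sufficiently large real number $\lambda$, there exists a deformation $\cY$ of $Y$ over $V$ such that
$$
\sum_wc_wN_w(\cY)=\lambda.
$$
In particular, all widths of $\cY$ are finite.
\end{theorem}

Let $T$ be the completed local ring of $Q^{12}$ at the configuration (\ref{points}), and let $\mathcal U$ be the blow up of $Q_T$ along the twelve tautological sections. For $i=1,2,3$, let $z_i\in T$ be the determinant of the matrix whose rows are the values of $(1,x,y,xy)$ at the four sections of the $i$-th group. This matrix presents $H^1(\mathcal U,C_i)$, so $z_i$ generates the ideal $(\zeta)$ of (\ref{width}).

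Since $\mathcal U^i=\mathcal U$ modulo $z_i$, we can present $\mathcal U^i$ as a blow up of $Q_T$ along sections which agree with the tautological ones modulo $z_i$. These sections define a morphism $\sigma_i:\Spec T\rightarrow\Spec T$, which is the identity on the hypersurface $z_i=0$, such that $\sigma_i^*\mathcal U\cong\mathcal U^i$. By (\ref{width}), $z_i\circ\sigma_i$ generates $(z_i)$. Thus $\sigma_i$ is an automorphism. Let $G$ be the group generated by $\sigma_1,\sigma_2,\sigma_3$.

For $w=(i_1,\ldots,i_k)$, put $z_w=z_{i_k}\circ\sigma_{i_{k-1}}\circ\cdots\circ\sigma_{i_1}$. For every arc $\tau:\Spec V\rightarrow\Spec T$ through the closed point,
\begin{equation}\label{arc}
N_w(\tau^*\mathcal U)=\ord(z_w\circ\tau).
\end{equation}
Flops are involutions and commute with base change, so $(\sigma_i^{-1})^*\mathcal U\cong\mathcal U^i$ also. Hence for $\gamma\in G$, the deformation $\gamma^*\mathcal U$ is obtained from $\mathcal U$ by a sequence of flops in which consecutive indices are distinct. By (\ref{width}), we conclude that
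\begin{equation}\label{word}
\mbox{for every $\gamma\in G$, there is a word $w$ with $(z_1\circ\gamma)=(z_w)$.}
\end{equation}

We next compute the action of $G$ to first order. Replacing $(\mu_1,\mu_2,\mu_3)$ with $(1,s-1,1)$ in (\ref{points}) defines a smooth formal curve $\Sigma=\Spec\C[[s]]$ in $\Spec T$, on which $z_1=z_2=z_3=0$. Consider a first order displacement of this configuration, over $\C[[s]][\delta]/(\delta^2)$, in which the points of the $i$-th group satisfy
\begin{equation}\label{disp}
y=a_ix+a_i^2\delta_ix^3,\qquad \delta_i\in(\delta).
\end{equation}
By the Vandermonde determinant, the value of $z_i$ is $\delta_i$ times a unit of $\C[[s]]$. After multiplying $z_i$ by a unit of $T$, we may assume that this value is $\delta_i$. It follows that $T=\C[[z_1,\ldots,z_{24}]]$ for suitable $z_4,\ldots,z_{24}$, which we choose so that $\Sigma$ is the $z_4$-axis and $z_4=s$ on $\Sigma$.

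The group $G$ fixes the subscheme $z_1=z_2=z_3=0$ pointwise, and so acts on its normal bundle. Restricting to $\Sigma$, we obtain a representation
$$
\Psi:G\rightarrow{\rm GL}_3(\C[[s]])
$$
on the column vectors $(\delta_1,\delta_2,\delta_3)$.

\begin{lemma}\label{Linear}
With $(\mu_1,\mu_2,\mu_3)=(1,s-1,1)$, the map $\Psi(\sigma_i)$ is given by
$$
\delta_i\mapsto-\delta_i,\qquad\delta_j\mapsto\delta_j+\Big(1+\frac{\mu_i}{\mu_j}\Big)\delta_i\quad(j\ne i).
$$
\end{lemma}

\begin{proof}
Since $\sigma_i$ is the identity on $z_i=0$, we need only consider a displacement (\ref{disp}) in which the points of the two other groups do not move. Let $\cY$ be the resulting deformation.

Let $h_x$ be the class of a fiber of $x:Y\rightarrow\PP^1$. In the notation of Section \ref{SecF}, $h_x\cdot E=0$ and $h_x\cdot C_i=1$. So there is a line bundle $M$ on $\cS$ such that
$$
H^0(\cY^i,h_x)=H^0(\cS,M\otimes I_{P_2})=H^0(\cY,h_x+C_i).
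$$
Thus on the complement of $P_1$ and $P_2$ in $\cS$, which contains the exceptional curves of the two other groups, the first coordinate $x'$ of $\cY^i\rightarrow Q$ is given by the pencil of forms of bidegree $(2,1)$ vanishing on the $i$-th group. Similarly, the second coordinate $y'$ is given by the forms of bidegree $(1,2)$ vanishing on this group. We may use any bases of these pencils for which $(x',y')\equiv(x,y)$ modulo $\delta$, since an automorphism of $Q$ congruent to the identity modulo $\delta$ does not change the first order values of the determinants.

Put $b_j=\mu_j/a_j^2$ and $e=a_i\delta_i$, and replace $y$ with $y/a_i$. The $i$-th group then satisfies $y=x+ex^3$ and $x^4\equiv-b_i$ modulo $\delta$. The first pencil has the basis
$$
x(y-x)+eb_i,\qquad y-x-ex^2y,
$$
and the second is obtained by interchanging $x$ and $y$ and changing the sign of $e$. Thus
$$
x'=x+e\,\frac{b_i+x^3y}{y-x},\qquad y'=y+e\,\frac{b_i+xy^3}{y-x}.
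$$
A point of the $j$-th group satisfies $y=\alpha x$ and $x^4=-b_j$, where $\alpha=a_j/a_i$. At this point,
$$
y'-\alpha x'=e\Big(\alpha^2x^3-\frac{b_i}{x}\Big)=e\Big(\alpha^2+\frac{b_i}{b_j}\Big)x^3.
$$
In the original coordinates, this is (\ref{disp}) with $\delta_j=(1+\mu_i/\mu_j)\delta_i$.

It remains to find the $i$-th diagonal entry $c$ of $\Psi(\sigma_i)$. Since $(\mathcal U^i)^i=\mathcal U$, the automorphism $\sigma_i^2$ preserves the ideal $(z_j)$. Hence $(1+\mu_i/\mu_j)(1+c)=0$ in $\C[[s]]$, and so $c=-1$.
\end{proof}

For $k\ge2$, let $G_k$ be the normal subgroup of those $\gamma\in G$ such that $z_j\circ\gamma\equiv z_j$ modulo $m_T^k$ for $1\le j\le24$. Substitution of power series shows that $[G_k,G_l]\subset G_{k+l-1}$, and that the terms of degree $k$ add under composition in $G_k$.

\begin{lemma}\label{Comm}
For every odd $k\ge3$, there exists $\gamma_k\in G_k$ such that the degree $k$ part $q_k$ of $z_1\circ\gamma_k$ is not divisible by $z_1$.
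\end{lemma}

\begin{proof}
At the closed point, the derivative of $\sigma_i$ has the form ${\rm id}+\nu_i\otimes dz_i$ for a tangent vector $\nu_i$. By Lemma \ref{Linear}, $dz_i(\nu_i)=-2$ and $dz_1(\nu_2)=dz_2(\nu_1)=0$. So the derivatives of $\sigma_1$ and $\sigma_2$ are commuting involutions, and $\sigma=(\sigma_1\sigma_2)^2\in G_2$. Define
$$
\gamma_2=\sigma_3\sigma\sigma_3^{-1},\qquad\gamma_{k+1}=\sigma\gamma_k\sigma^{-1}\gamma_k^{-1}.
$$
Then $\gamma_k\in G_k$ for all $k\ge2$.

Modulo $s^2$, the matrices $\Psi(\sigma_1),\Psi(\sigma_2),\Psi(\sigma_3)$ are
$$
\begin{pmatrix}-1&0&0\\-s&1&0\\2&0&1\end{pmatrix},\qquad
\begin{pmatrix}1&s&0\\0&-1&0\\0&s&1\end{pmatrix},\qquad
\begin{pmatrix}1&0&2\\0&1&-s\\0&0&-1\end{pmatrix}.
$$
Thus $\Psi(\sigma)\equiv1+s\Theta$ modulo $s^2$, where
$$
\Theta=\begin{pmatrix}0&2&0\\2&0&0\\0&-2&0\end{pmatrix}.
$$
By induction, $\Psi(\gamma_k)\equiv1+s^{k-1}\Theta_k$ modulo $s^k$, where $\Theta_2$ is the conjugate of $\Theta$ by $\Psi(\sigma_3)|_{s=0}$, and $\Theta_{k+1}=\Theta\Theta_k-\Theta_k\Theta$. The third column of $\Theta_2$ is $(0,4,0)^{\rm t}$, and the third column of $\Theta$ is zero. So the third column of $\Theta_k$ is $\Theta^{k-2}(0,4,0)^{\rm t}$, which equals $2^k(1,0,-1)^{\rm t}$ for odd $k$. Hence the monomial $z_3z_4^{k-1}$ appears in $q_k$.
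\end{proof}

We now prove Theorem \ref{MainTech}. Each $z_w$ is part of a regular system of parameters of $T$. Write its linear part as $\alpha_wz_1+l_w(z_2,\ldots,z_{24})$. Since $\C$ is uncountable, there exists $\omega\in\C^{23}$ such that $l_w(\omega)\ne0$ whenever $l_w\ne0$, and $q_k(0,\omega)\ne0$ for all odd $k\ge3$. For $\phi\in t^2V$, let $\cY_\phi$ be the pullback of $\mathcal U$ along the arc
$$
z_1=\phi,\qquad(z_2,\ldots,z_{24})=t\omega.
$$

If $l_w\ne0$, then $N_w(\cY_\phi)=1$ for all $\phi$, by (\ref{arc}). Let $\mathcal W$ be the set of words with $l_w=0$. For $w\in\mathcal W$ we have $\alpha_w\neq0$, so by Weierstrass preparation $z_w(z_1,t\omega)$ is a unit of $V[[z_1]]$ times $z_1-\phi_w$, for some $\phi_w\in t^2V$. Thus $N_w(\cY_\phi)=\ord(\phi-\phi_w)$. It suffices to show that the function
$$
u(\phi)=\sum_{w\in\mathcal W}c_w\ord(\phi-\phi_w)
$$
takes all sufficiently large real values on $t^2V$.

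For $\gamma\in G_2$, let $\psi_\gamma\in t^2V$ be the zero of $(z_1\circ\gamma)(z_1,t\omega)$, and let $\Phi$ be the set of these zeros. By (\ref{word}), every element of $\Phi$ is one of the $\phi_w$. For odd $k\ge3$ and $j\in\Z$, we have $z_1\circ\gamma_k^j\gamma\equiv z_1\circ\gamma+jq_k$ modulo $m_T^{k+1}$. Hence
\begin{equation}\label{branch}
\psi_{\gamma_k^j\gamma}\equiv\psi_\gamma-j\,q_k(0,\omega)\,t^k\pmod{t^{k+1}}.
\end{equation}

By a ball of level $k\ge 2$ we mean a set $B=\psi+t^kV$ with $\psi\in t^2V$. Define
$$
c(B)=\sum_{w\in\mathcal W,\ \phi_w\in B}c_w,\qquad u(B)=\sum_{w\in\mathcal W}c_w\min\{k,\ord(\psi-\phi_w)\}.
$$
Both are finite. If $B'\subset B$ has level $k+1$, then
\begin{equation}\label{step}
u(B')=u(B)+c(B').
\end{equation}
Call a ball {\it good} if it meets $\Phi$ and its level is odd.

Suppose that $B$ is a good ball of level $k$, and that $e=\lambda-u(B)>0$. We claim that there is a good ball $B'\subsetneq B$ such that
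\begin{equation}\label{half}
0<\lambda-u(B')\le e/2.
\end{equation}
By (\ref{branch}), and since the characteristic is zero, $B$ contains infinitely many disjoint balls of level $k+1$ which meet $\Phi$. As $c(B)<\infty$, there exists $\psi\in\Phi\cap B$ such that $c(\psi+t^{k+1}V)<e/4$. Consider the good balls $\psi+t^{k+2j}V$ for $j\ge0$. By (\ref{step}), the values of $u$ on these balls increase in steps which are smaller than $e/2$. Since $\psi=\phi_w$ for some $w$, each step is at least $2c_w$. So we may take $B'$ to be the first of these balls on which $u\ge\lambda-e/2$. This proves the claim.

Now fix a good ball $B_0$, and let $\lambda>u(B_0)$. Repeated application of (\ref{half}) gives balls $B_0\supsetneq B_1\supsetneq\cdots$ with $\lim u(B_j)=\lambda$. Since $V$ is complete, their intersection consists of one element $\phi$, and $u(\phi)=\lambda$ by monotone convergence. Theorem \ref{MainTech} is proven.

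\section{Real numbers as limits of lengths}\label{SecR}

We now deduce the results of the introduction from Theorem \ref{MainTech}. If $\lambda=0$, then we may take $R$ to be a power series ring and $I$ to be generated by a variable. So assume that $\lambda>0$.

Theorem \ref{Length} applies only to certain line bundles. We will multiply $\cY$ by a fixed variety, whose cohomology in the relevant degree vanishes unless $v\in\cC$.

Let $E_0$ be a complex elliptic curve and $A=E_0\times E_0$. Let $F_1,F_2,F_3$ be the two coordinate curves and the diagonal. The three divisors $F_j+F_k-F_i$ have the same intersection matrix as the $C_i$. For $\eta=\sum b_iC_i$ with $b_i\in\Z$, define
$$
M(\eta)=\cO_A\Big(\sum_ib_i(F_j+F_k-F_i)\Big),\qquad\{i,j,k\}=\{1,2,3\}.
$$
Then $\chi(M(\eta))=\Delta(\eta)$, and $M(\eta)$ is ample if and only if $\eta$ is positive definite.

We recall two facts about a line bundle $M$ on $A$ (Chapter 3 \cite{BL}). If $\chi(M)\ne0$, then $M$ has cohomology in exactly one degree, which is $0$ if $M$ is ample, $2$ if $M^{-1}$ is ample, and $1$ otherwise. If $\chi(M)=0$, then $M\otimes P$ has no cohomology for all $P$ outside of a proper closed subset of $\Pic^0(A)$. We may therefore fix $P\in\Pic^0(A)$ such that
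\begin{equation}\label{twist}
H^*(A,M(\eta)\otimes P^{n})=0\quad\mbox{whenever $\Delta(\eta)=0$ and $n\ne0$}.
\end{equation}
Also fix $P'\in\Pic^0(E_0)$ of infinite order.

We define a variety $B$, line bundles $M_B(v)$ on $B$ for $v=(r,\eta)\in\Z^4$, and a numerically trivial line bundle $P_B$. For Theorem \ref{TheoremA}, these are
$$
B=A\times A\times\PP^2,\quad M_B(v)=M(\eta)\boxtimes M(\eta)\boxtimes\cO(r),\quad P_B=P\boxtimes P\boxtimes\cO.
$$
For Theorem \ref{TheoremB}, they are
$$
B=A\times E_0,\quad M_B(v)=M(\eta)\boxtimes\cO_{E_0}(r[0]),\quad P_B=P\boxtimes P'.
$$

The class $h+\eta_0$ is ample on $Y$, by the Nakai criterion. So there are linearly independent $v_1,\ldots,v_4\in\cC\cap\Z^4$ such that all $\xi(v_l)$ are ample. Let $\Lambda$ be the real cone which they span. Let $v_0$ be a positive multiple of $v_1+\cdots+v_4$ such that $\cO_Y(\xi(v_0))\boxtimes(M_B(v_0)\otimes P_B)$ is very ample and has no higher cohomology.

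Let $N$ be a positive integer, and let $\cY$ be a deformation of $Y$ over $V$ with finite widths. Both will be chosen later. On $Z=\cY\times_\C B$, let $L(v)=\cO_{\cY}(\xi(v))\boxtimes M_B(v)$. Let
$$
X=\PP\big(L(Nv_1)\oplus\cdots\oplus L(Nv_4)\big),
$$
and let $H$ be the tautological line bundle, which is ample. By Bertini's theorem, $L(v_0)\otimes P_B$ has a section whose divisor is smooth over $V$ and irreducible. Let $D$ be the pullback of this divisor to $X$. Put
$$
S=\bigoplus_{j\ge0}H^0(X,jH),\qquad J_n=\bigoplus_{j\ge0}H^0(X,jH-nD)\subset S,\qquad \mathfrak m=(t,S_+).
$$

Let $R$ be the $\mathfrak m$-adic completion of $S$, and $I=J_1R$. Since $S$ is normal and excellent, $R$ is a normal domain. Its dimension is $d=\dim B+7$, which is $13$ or $10$. The ring $R/I$ is the product of the homogeneous components of the graded domain $S/J_1$, so $I$ is a height one prime. The ideals $J_1^n$ and $J_n$ agree outside of the one-dimensional set defined by $S_+$, and $J_n$ is reflexive. Thus
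\begin{equation}\label{powers}
J_nR=I^{(n)},\qquad\mbox{and}\qquad H^q_{m_R}(R/I^n)\cong H^q_{\mathfrak m}(S/J_n)\mbox{ for }q\ge2.
\end{equation}

We have $H^0_{S_+}(J_n)=H^1_{S_+}(J_n)=0$, and $H^{q+1}_{S_+}(J_n)=\bigoplus_{j\in\Z}H^q(X,jH-nD)$ for $q\ge1$. For $j<0$, the only nonzero direct image of $jH-nD$ on $Z$ is in degree three, and it is a sum of inverses of ample line bundles. By Kodaira vanishing, these $j$ do not contribute when $q<\dim B+5$. So for $n\ge0$ and $1\le q<\dim B+5$,
\begin{equation}\label{coh}
H^{q+1}_{S_+}(J_n)=\bigoplus_{a\in\N^4}H^q\Big(Z,L\big(N\textstyle\sum_la_lv_l-nv_0\big)\otimes P_B^{-n}\Big).
\end{equation}
There are also exact sequences
\begin{equation}\label{ses}
0\rightarrow H^1_{(t)}\big(H^q_{S_+}(J_n)\big)\rightarrow H^{q+1}_{\mathfrak m}(J_n)\rightarrow\tors H^{q+1}_{S_+}(J_n)\rightarrow0,
\end{equation}
where $\tors$ denotes the $V$-torsion submodule.

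\begin{proof}[Proof of Theorem \ref{TheoremA}]
Ample line bundles on $B$ have no higher cohomology, and $H^q(Z,\cO_Z)=0$ for $q>4$. So for $n=0$, the module (\ref{coh}) vanishes for $q=6,7,8$. By (\ref{ses}), $H^8_{\mathfrak m}(S)=H^9_{\mathfrak m}(S)=0$, and (\ref{powers}) gives
$$
H^8_{m_R}(R/I^n)\cong H^9_{\mathfrak m}(J_n).
$$

Let $n\ge1$ and $v=(r,\eta)\in\Z^4$. By (\ref{twist}), $M(-\eta)\otimes P^{-n}$ has cohomology in at most one degree. Since this bundle appears twice in $M_B(-v)\otimes P_B^{-n}$, the latter has cohomology only in even degrees. Its $H^6$ is zero if $v\notin\cC$, and has dimension
$$
g(v)=\Delta(\eta)^2\,\frac{(r-1)(r-2)}2
$$
if $v\in\cC$. By the K\"unneth formula, for $q=7,8$,
$$
H^q(Z,L(-v)\otimes P_B^{-n})=H^{q-6}(\cY,-\xi(v))\otimes_\C H^6(B,M_B(-v)\otimes P_B^{-n}).
$$
By (\ref{inN}) and Theorem \ref{Length}, this is zero for $q=7$. So the first term of (\ref{ses}) vanishes for $q=8$, and Theorem \ref{Length} gives
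\begin{equation}\label{final}
\ell_R\big(H^8_{m_R}(R/I^n)\big)=\sum_{v\in\Gamma_n\cap n\Omega}g(v)\sum_wN_w(\cY)\binom{m_w(v)+1}3,
\end{equation}
where $\Omega=\cC\cap(v_0-\Lambda)$ and $\Gamma_n=nv_0+\sum_l\Z Nv_l$.

The set $\Omega$ is bounded, since $\Lambda$ lies in the closure of $\cC$, which contains no line. In particular, (\ref{final}) is finite. Since $v_0$ is in the interior of $\Lambda$, Proposition \ref{Sum} applies to $g$ and $\Omega$. The resulting weights $c_w$ depend neither on $N$ nor on $\cY$. Put $\kappa=N^4|\det(v_1,\ldots,v_4)|$. Choose $N$ so large that Theorem \ref{MainTech} applies to the number $\kappa\lambda/d!$, and then choose $\cY$ with
\begin{equation}\label{choice}
\sum_wc_wN_w(\cY)=\kappa\lambda/d!.
\end{equation}
By Proposition \ref{Sum}, the length (\ref{final}) divided by $n^d/d!$ converges to $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremB}]
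Since $H^0(\cY,\xi(v))$ is torsion free, the K\"unneth formula gives
$$
\tors H^1(Z,L(v)\otimes P_B^{-n})=\tors H^1(\cY,\xi(v))\otimes_\C H^0(B,M_B(v)\otimes P_B^{-n}).
$$
For $v\in\cC\cap\Z^4$, Theorem \ref{Length} applies to $\xi(v)-K$ by (\ref{inN}), so that $H^1(\cY,\xi(v))$ has length $\sum_wN_w(\cY)\binom{m_w(v)+1}3$. This is zero if $\xi(v)\cdot C_i\ge0$ for all $i$. Also $H^1(\cY,\cO_{\cY})=0$. Taking $n=0$ in (\ref{coh}) and (\ref{ses}), we obtain $H^1_{\mathfrak m}(S)=H^2_{\mathfrak m}(S)=0$. Hence
$$
H^1_{m_R}(R/I^{(n)})\cong H^2_{\mathfrak m}(J_n)\cong\tors H^2_{S_+}(J_n).
$$

For $n\ge1$, the space $H^0(B,M_B(v)\otimes P_B^{-n})$ is zero if $v\notin\cC$, and has dimension $g(v)=\Delta(\eta)r$ if $v\in\cC$. Since all $\xi(v_l)\cdot C_i$ are positive, the points $v\in\Lambda-v_0$ with $\xi(v)\cdot C_i<0$ for some $i$ form a bounded set. Let $\Omega$ be the intersection of $\cC\cap(\Lambda-v_0)$ with a closed cube centered at $0$ which contains this set, and let $\Gamma_n=-nv_0+\sum_l\Z Nv_l$. With these $g$, $\Omega$ and $\Gamma_n$, the length of $H^1_{m_R}(R/I^{(n)})$ is the right hand side of (\ref{final}). We conclude by choosing $N$ and $\cY$ as in (\ref{choice}) and applying Proposition \ref{Sum}.
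\end{proof}

\begin{proof}[Proof of Corollary \ref{CorC}]
Let $I'$ be an ideal in $R'=(k[X_1,\ldots,X_e]/\mathfrak a)_{\mathfrak p}$, where $k$ is a field. The ideals $\mathfrak a$, $\mathfrak p$ and $I'$ are generated by polynomials over a finitely generated subfield $k_0$ of $k$. These define a local ring $R_0$ essentially of finite type over $k_0$, an ideal $I_0$, and a flat local homomorphism $R_0\rightarrow R'$ with $m_{R_0}R'=m_{R'}$ and $I_0R'=I'$. Such a homomorphism preserves the dimension and the lengths of local cohomology modules, so $\epsilon^i(I')=\epsilon^i(I_0)$. There are only countably many pairs $(R_0,I_0)$ up to isomorphism, and so there are only countably many numbers $\epsilon^i(I')$.
\end{proof}

\end{document}
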